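\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title[Diameters of slices and open sets in Lipschitz spaces]{The possible diameters of slices and weakly open sets in spaces of Lipschitz functions}
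\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04; Secondary 46B20}
\keywords{Spaces of Lipschitz functions, diameter two properties, slices, points of continuity, denting points}

\begin{document}

\begin{abstract}
We construct a space of Lipschitz functions with the local diameter two property whose unit ball has nonempty relatively weak-star open subsets of arbitrarily small diameter. We show that such a ball can never have a point of continuity. More generally, we measure each of the four diameter two properties and each of their weak-star versions by a number in $[0,2]$, and we determine exactly which combinations of these eight numbers occur for spaces of Lipschitz functions.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real and nonzero, and all metric spaces have at least two points. Given a metric space $(M,d)$ with a base point $0$, the real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the least Lipschitz constant. It is the dual of the \emph{Lipschitz-free space} $\F(M)$, the closed linear span of the point evaluations. On bounded sets, its weak-star topology is the topology of pointwise convergence (see \cite{Weaver}).

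For slices $S_1,\dotsc,S_n$ of the unit ball $B_X$ of a Banach space $X$, put
\[
\sym(S_1,\dotsc,S_n)=\sup\big\{2\|h\|\colon \text{there are $f_1,\dotsc,f_n\in X$ with $f_i\pm h\in S_i$ for all $i$}\big\}.
\]
We consider the following four numbers in $[0,2]$:
\begin{enumerate}
\item $\theta_1(X)$, the infimum of the diameters of slices of $B_X$;
\item $\theta_2(X)$, the infimum of the diameters of nonempty relatively weakly open subsets of $B_X$;
\item $\theta_3(X)$, the infimum of the diameters of convex combinations of slices of $B_X$;
\item $\theta_4(X)$, the infimum of $\sym(S_1,\dotsc,S_n)$ over all finite families of slices of $B_X$.
\end{enumerate}
For $k=1,2,3,4$, the equality $\theta_k(X)=2$ means that $X$ has, respectively, the \emph{local diameter $2$ property} (LD$2$P), the \emph{diameter $2$ property} (D$2$P), the \emph{strong diameter $2$ property} (SD$2$P), and the \emph{symmetric strong diameter $2$ property} (SSD$2$P). See \cite{ALN,ANP} for these properties and \cite{OSZ} for quantitative versions. For a dual space, the same definitions with $w^*$-slices and $w^*$-open sets give the numbers $\theta_k^*(X)$ and the weak-star versions of the four properties. We abbreviate $\theta_k(\Lip_0(M))$ to $\theta_k(M)$ and $\theta_k^*(\Lip_0(M))$ to $\theta_k^*(M)$.

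Langemets and Rueda Zoca \cite[Theorem~2.2]{LRZ} proved that $\Lip_0(M)$ has the SSD$2$P whenever $M$ is unbounded or not uniformly discrete (see also \cite[Theorem~1.1]{HOP}). For the remaining metric spaces, the properties have been separated one at a time. Ostrak \cite{Ostrak} separated the $w^*$-SD$2$P from the $w^*$-SSD$2$P, and Haller, Ostrak, and P\~oldvere \cite{HOP} separated the D$2$P, the SD$2$P, and the SSD$2$P. Haller, Kaasik, and Ostrak \cite[Section~3]{HKO1} found an $M$ with $\theta_4^*(M)=2$ and $\theta_1(M)\leq 1$. The work closest to ours is their later paper \cite{HKO2}, where Example~5.2 gives an $M$ with
\[
\theta_1(M)=2\quad\text{and}\quad\theta_2^*(M)<2.
\]
As its authors note, no dual space with the LD$2$P but without the D$2$P seems to have been known before.

Among general Banach spaces, the gaps can be as large as possible. Becerra Guerrero, L\'opez-P\'erez, and Rueda Zoca showed that a space containing $c_0$ can be renormed to have the LD$2$P and arbitrarily small weakly open subsets of the ball \cite{BLR1}, or to have the D$2$P and arbitrarily small convex combinations of slices \cite{BLR2}. See \cite{RZ} for recent refinements. To our knowledge, no dual space with $\theta_1=2$ and $\theta_2=0$ has been known.

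In Theorem~\ref{thm:LD2P}, we give a countable metric space $M$ with
\[
\theta_1(M)=2\quad\text{and}\quad\theta_2^*(M)=0.
\]
One cannot go further and ask that the small open sets share a point. Indeed, by Theorem~\ref{thm:PC}, if the unit ball of a space of Lipschitz functions has a point of continuity, then it has a $w^*$-denting point.

Our main result, Theorem~\ref{thm:main}, describes all possible values of the eight numbers. Two non-increasing sequences $(a_k)_{k=1}^4$ and $(b_k)_{k=1}^4$ in $[0,2]$ equal $(\theta_k(M))_{k=1}^4$ and $(\theta_k^*(M))_{k=1}^4$ for some $M$ if and only if $a_k\leq b_k$ for every $k$ and
\[
a_1=0\ \Rightarrow\ b_1=0,\qquad a_2=0\ \Rightarrow\ b_2=0.
\]
Thus the last two implications are the only restrictions apart from those valid in every dual space. The theorem contains each of the separations in $\Lip_0(M)$ mentioned above, in its sharpest form.

In Section~2, we collect some general facts about the eight numbers. In Section~3, we prove the two implications and the theorem on points of continuity. In Section~4, we construct a family of metric spaces from weighted graphs and estimate the eight numbers for them. The main results are deduced in Section~5.

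\textbf{Notations.}
A \emph{slice} of $B_X$ is a nonempty intersection of $B_X$ with an open half-space. It is a \emph{$w^*$-slice} if the half-space is $w^*$-open. A point of $B_X$ is a \emph{point of continuity} if it lies in relatively weakly open subsets of $B_X$ of arbitrarily small diameter. It is a \emph{$w^*$-denting point} if it lies in $w^*$-slices of arbitrarily small diameter. When $M$ is clear from the context, we write $B$ for $B_{\Lip_0(M)}$. The indicator function of $\{x\}$ is denoted by $\one_x$, and $\U$ is a fixed free ultrafilter on $\N$.

\section{General facts about the eight numbers}

We will use Choquet's lemma \cite[Lemma~3.69]{FHHMZ} in the following form: the $w^*$-slices that contain an extreme point of a dual unit ball form a base of its relative $w^*$-neighbourhoods.

In every dual space,
\begin{equation}\label{eq:order}
\theta_1\geq\theta_2\geq\theta_3\geq\theta_4,\qquad
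\theta_1^*\geq\theta_2^*\geq\theta_3^*\geq\theta_4^*,\qquad
\theta_k\leq\theta_k^*\quad(k=1,\dotsc,4).
\end{equation}
Here $\theta_2\geq\theta_3$ is Bourgain's lemma \cite[Lemma~II.1]{GGMS}, which says that every nonempty relatively weakly open subset of the ball contains a convex combination of slices. Its weak-star version follows from the Krein--Milman theorem and Choquet's lemma. The other inequalities are immediate from the definitions.

\begin{lemma}\label{lem:sum}
Let $X$ and $Y$ be Banach spaces and let $k\in\{1,\dotsc,4\}$. Then $\theta_k(X\oplus_\infty Y)=\max\{\theta_k(X),\theta_k(Y)\}$. If $X$ and $Y$ are dual spaces, then the same holds for $\theta_k^*$.
\end{lemma}

\begin{proof}
The unit ball of the sum is $B_X\times B_Y$. Each of its slices contains a set $S\times\{y\}$, where $S$ is a slice of $B_X$, and the same is true of nonempty relatively weakly open sets. Hence $\theta_k(X\oplus_\infty Y)\geq\theta_k(X)$, and likewise for $Y$.

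Conversely, a product of two slices contains a slice, defined by the average of the two normalised functionals. A product of relatively weakly open sets is relatively weakly open. This gives the reverse inequality for $k=1,2$. For $k=3$, note that
\[
\Big(\sum_i\lambda_iS_i\Big)\times\Big(\sum_j\mu_jS_j'\Big)=\sum_{i,j}\lambda_i\mu_j\,(S_i\times S_j')
\]
for convex combinations of slices. For $k=4$, choose a slice inside each $S_i\times S_j'$. The value of $\sym$ for the resulting family is at most the larger of its values for $(S_i)$ and for $(S_j')$. The same arguments apply to the weak-star topology.
\end{proof}

Glue two pointed metric spaces $M$ and $M'$ at their base points, setting $d(x,y)=d(x,0)+d(0,y)$ for $x\in M$ and $y\in M'$. The resulting space of Lipschitz functions is $\Lip_0(M)\oplus_\infty\Lip_0(M')$, with predual $\F(M)\oplus_1\F(M')$. So gluing takes the maximum of each of the eight numbers.

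Finally, let $M$ be bounded and uniformly discrete, that is, let there be $r,R>0$ with
\begin{equation}\label{eq:rR}
r\leq d(x,y)\leq R\qquad\text{for all distinct $x,y\in M$.}
\end{equation}
Then $\|f\|_\infty/R\leq\|f\|\leq 2\|f\|_\infty/r$ for all $f\in\Lip_0(M)$. Hence $\Lip_0(M)$ is $\ell_\infty(M\setminus\{0\})$ with an equivalent norm. In particular, every bounded sequence of disjointly supported functions is weakly null.

\section{Small weakly open sets in spaces of Lipschitz functions}

In this section, we show that a small weakly open set can only arise when finitely many values of a function nearly determine all the others. For $f\in B$ and $u,x\in M$, put
\[
\sigma_f(u,x)=d(u,x)-\big(f(x)-f(u)\big)\geq0
\quad\text{and}\quad
\lambda_f(u)=\inf_{x\neq u}\sigma_f(u,x).
\]
The function $\sigma_f$ satisfies the triangle inequality. The number $\lambda_f(u)$ is the amount by which $f$ can be lowered at the single point $u$ while staying $1$-Lipschitz.

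\begin{lemma}\label{lem:finite}
Let $M$ satisfy \eqref{eq:rR} and let $\varepsilon>0$. Suppose that $f$ lies in a relatively weakly open subset $U$ of $B$ with $\diam U\leq\varepsilon$. Then the set
\[
N=\big\{u\in M\colon \lambda_f(u)\geq 2R\varepsilon\text{ or }\lambda_{-f}(u)\geq 2R\varepsilon\big\}
\]
is finite.
\end{lemma}

\begin{proof}
Suppose that $\lambda_f(u_n)\geq2R\varepsilon$ for a sequence of distinct points $u_n\neq0$. The functions $f_n=f-2R\varepsilon\one_{u_n}$ belong to $B$ and converge weakly to $f$, so they eventually lie in $U$. This is impossible because $\|f_n-f\|\geq2\varepsilon$. The same argument applies to $-f\in-U$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $M$ satisfies \eqref{eq:rR}, then $\theta_k^*(M)\leq24(R/r)^2\,\theta_k(M)$ for $k=1,2$.
\end{proposition}

\begin{proof}
Let $\varepsilon>\theta_k(M)$. We show that $\theta_k^*(M)\leq24(R/r)^2\varepsilon$. We may assume that $\varepsilon\leq r/(4R)$, since otherwise the right-hand side exceeds $2$. Choose a slice (if $k=1$) or a nonempty relatively weakly open set (if $k=2$) $U$ with $\diam U\leq\varepsilon$. Fix $f\in U$ and let $N$ be as in Lemma~\ref{lem:finite}.

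For $u\notin N$, there is $u'\neq u$ with $\sigma_f(u,u')<2R\varepsilon\leq r/2$, and then $f(u')>f(u)+r/2$. The oscillation of $f$ is at most $R$. So, repeating this step, we reach $N$ in at most $2R/r$ steps. Thus for every $u\in M$ there is $x\in N$ with $\sigma_f(u,x)\leq4R^2\varepsilon/r$.

Consider the relatively $w^*$-open set
\[
V=\big\{g\in B\colon |g(x)-f(x)|<2R\varepsilon\text{ for all }x\in N\big\},
\]
which contains $U$. If $g\in V$, and $u$ and $x$ are as above, then
\[
g(u)\geq g(x)-d(u,x)>f(u)-\sigma_f(u,x)-2R\varepsilon\geq f(u)-6R^2\varepsilon/r.
\]
The same argument for $-f$ gives $g(u)<f(u)+6R^2\varepsilon/r$. Consequently, $\diam V\leq24(R/r)^2\varepsilon$. This settles the case $k=2$.

For $k=1$, we show that $V$ contains a $w^*$-slice. We may assume that $V\neq B$. The set $B\setminus V$ is a finite union of $w^*$-compact convex sets, so its convex hull $C$ is $w^*$-compact. Since $U$ is a slice, $B\setminus U$ is convex and therefore contains $C$. Thus $f\notin C$. By the Hahn--Banach theorem, some $w^*$-slice of $B$ misses $C$, and this slice lies in $V$.
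\end{proof}

When the small open sets have a common point, much more is true.

\begin{theorem}\label{thm:PC}
Let $M$ be a pointed metric space. If $B_{\Lip_0(M)}$ has a point of continuity, then it has a $w^*$-denting point. In particular, $\Lip_0(M)$ then fails the $w^*$-LD$2$P.
\end{theorem}

\begin{proof}
Let $f$ be a point of continuity of $B$. Since $\Lip_0(M)$ fails the D$2$P, the space $M$ satisfies \eqref{eq:rR} for some $r$ and $R$ by \cite[Theorem~2.2]{LRZ}. By Lemma~\ref{lem:finite}, the sets $\{\lambda_f\geq\eta\}$ and $\{\lambda_{-f}\geq\eta\}$ are finite for every $\eta>0$. Hence $Z=\{\lambda_f>0\}\cup\{\lambda_{-f}>0\}$ is countable.

We claim that every sequence $(u_n)$ in $M$ has a subsequence along which $\sigma_f(u_n,x)\to0$ for some $x\in Z$. If $\lambda_f(u_n)\not\to0$, then some subsequence is constant with value in $Z$. Otherwise, there are $u_n'\neq u_n$ with $\sigma_f(u_n,u_n')\to0$, and then $\liminf_n(f(u_n')-f(u_n))\geq r$. In this case, we apply the same alternative to $(u_n')$, and so on. The second case cannot occur more than $R/r$ times in succession. When the first case occurs, the triangle inequality for $\sigma_f$ proves the claim.

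Apply the claim to $f$ and then to $-f$, and add the two limits. We find that every sequence $(u_n)$ has a subsequence for which there are $x,y\in Z$ with $d(x,u_n)+d(u_n,y)\to f(x)-f(y)$. Since $f(x)-f(y)\leq d(x,y)$, this means that
\begin{equation}\label{eq:between}
f(x)-f(y)=d(x,y)\quad\text{and}\quad d(x,u_n)+d(u_n,y)\to d(x,y).
\end{equation}

The set
\[
E=\big\{g\in B\colon g(x)-g(y)=d(x,y)\text{ whenever }f(x)-f(y)=d(x,y)\big\}
\]
is a nonempty $w^*$-compact face of $B$, so it contains an extreme point $g$ of $B$. By Choquet's lemma, it suffices to show that $g$ has relative $w^*$-neighbourhoods of arbitrarily small diameter. If it does not, then there are $\eta>0$, $g_n\in B$, and $u_n\in M$ such that $g_n\to g$ pointwise on $Z$ and $|g_n(u_n)-g(u_n)|\geq\eta$. Pass to a subsequence and choose $x,y\in Z$ satisfying \eqref{eq:between}. For $h=g$ and for $h=g_n$, we have
\[
h(x)-d(x,u_n)\leq h(u_n)\leq h(y)+d(u_n,y).
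\]
Since $g(x)-g(y)=d(x,y)$, it follows that
\begin{align*}
|g_n(u_n)-g(u_n)|&\leq|g_n(x)-g(x)|+|g_n(y)-g(y)|\\
&\qquad+d(x,u_n)+d(u_n,y)-d(x,y)\to0,
\end{align*}
a contradiction.
\end{proof}

\section{Metric spaces built from blocks}

Our metric spaces consist of a sequence of pairs $u_m,v_m$ and a number of blocks. Each block produces one kind of small subset of the unit ball. The blocks are joined so that a function in the ball can be stretched on at most one of them. As a result, infinitely many blocks can be used together without destroying the large sets that come from the pairs.

Several blocks are modelled on earlier examples. The blocks $\mathsf U$ and $\mathsf V$ follow \cite[Example~3.1]{Ostrak}, the blocks $\mathsf C_l$ follow the example in \cite[Section~3]{HOP} that separates the D$2$P from the SD$2$P, and the cyclic arrangement in $\mathsf S_l$ was suggested by \cite[Example~5.2]{HKO2}. In $\mathsf K$ and $\mathsf L$, we join points only to points with larger index and define slices by ultrafilter limits, as is done in \cite[Section~3]{HKO1}.

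Fix a real number $D\geq1$ and $n\in\N$. Put
\[
T=\max\{\lceil D\rceil,2\},\qquad H=4nT,\qquad h_i=H-(n-i)T\quad(i=0,\dotsc,n).
\]
Thus $H\geq8$, $h_0=3H/4$, and $h_n=H$.

We consider graphs in which each edge $xy$ has a length $\ell(x,y)$. The vertices are $u_m,v_m$, $m\in\N$, together with the vertices of countably many pairwise disjoint \emph{blocks}. One of the blocks is $\{0\}$. For every $m$, there is an edge $u_mv_m$ of length $D$. \emph{Any two vertices in different blocks are joined by an edge of length $H$.} All other edges either lie within a block or are \emph{links}, which join a vertex of a block to some $u_m$ or $v_m$. The block $\{0\}$ has no links. Every other block is of one of the following types, and has only the edges and links listed.

\begin{itemize}[leftmargin=2.5em,itemsep=3pt]
\item[$\mathsf A$:] The vertices are $p$ and $q$. All $u_m$ and $v_m$ are linked to $p$ with length $H$ and to $q$ with length $H+1$.

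\item[$\mathsf U$:] The vertices are $p$ and $q$. All $u_m$ are linked to $p$ and to $q$ with length $H$.

\item[$\mathsf V$:] The vertices are $p$ and $q$. All $v_m$ are linked to $p$ and to $q$ with length $H$.

\item[$\mathsf C_l$:] Here $l\geq3$ is odd. The vertices are $z_1,\dotsc,z_l$, with indices read modulo $l$. If $m\equiv i\pmod l$, then $u_m$ and $v_m$ are linked to $z_i$ and to $z_{i+1}$ with length $H$.

\item[$\mathsf S_l$:] Here $l\geq2$. The vertices are $x_1,\dotsc,x_l,y_1,\dotsc,y_l$. The edges are given by
\[
\ell(x_i,x_{i+1})=H,\quad \ell(x_i,y_{i+1})=2H-1\quad(1\leq i<l),\qquad \ell(x_l,y_1)=2H-2.
\]
If $m\equiv i\pmod l$, then $u_m$ and $v_m$ are linked to $x_i$ with length $H$ and to $y_i$ with length $H-1$.

\item[$\mathsf K$:] The vertices are $q$ and $z_j$, $j\in\N$. The edges are given by $\ell(q,z_j)=2H$ and $\ell(z_j,z_{j'})=H$ for $j\neq j'$. The vertices $u_m$ and $v_m$ are linked with length $H$ to $q$ and to every $z_j$ with $j>m$.

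\item[$\mathsf L$:] The vertices are $p$, $q$, and $z^i_j$, where $0\leq i<n$ and $j\in\N$. We also write $z^n_j=p$ for all $j$. The edges are given by
\[
\ell(q,z^i_j)=H+h_i\quad(0\leq i\leq n),\qquad
\ell(z^i_j,z^{i+1}_{j'})=T+\tfrac1n\quad(0\leq i<n,\ j<j').
\]
The vertices $u_m$ and $v_m$ are linked to $q$ with length $H$, and to every $z^0_j$ with $j>m$ with length $h_0$.
\end{itemize}

\begin{definition}
For $k\in\{1,\dotsc,4\}$, let $M_k$ be the graph whose blocks are $\{0\}$, one block of type $\mathsf A$, and
\begin{itemize}
\item one block of type $\mathsf S_l$ for every $l\geq2$, if $k=1$;
\item one block of type $\mathsf C_l$ for every odd $l\geq3$, if $k=2$;
\item one block of type $\mathsf U$ and one of type $\mathsf V$, if $k=3$;
\item no other blocks, if $k=4$.
\end{itemize}
Let $M_k'$ have the blocks of $M_k$, one block of type $\mathsf L$, and a sequence of blocks of type $\mathsf K$. We give these graphs the shortest path metric and the base point $0$.
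\end{definition}

In the rest of this section, $M$ is one of these eight countable spaces. Every edge has length at least $D$, and every link has length at least $3H/4$. Paths through $0$ or through the vertex $p$ of the block $\mathsf A$ show that $\diam M\leq2H$. Thus $M$ is bounded and uniformly discrete. We never need the distances themselves, because
\begin{equation}\label{eq:norm}
\|g\|=\sup_{xy\text{ an edge}}\frac{|g(x)-g(y)|}{\ell(x,y)}\leq\frac2D\|g\|_\infty
\qquad\text{for all $g\in\Lip_0(M)$.}
\end{equation}
Every $g\in B$ satisfies $|g|\leq H$ on the blocks and $|g|\leq2H$ everywhere. Moreover, if a vertex $z$ is joined to both $x$ and $y$ by edges of length $H$, then, for $g\in B$,
\begin{equation}\label{eq:pin}
g(x)>H-\delta\ \text{ and }\ g(y)<-H+\delta\quad\Longrightarrow\quad|g(z)|<\delta.
\end{equation}
When $x$ and $y$ lie in one block, this applies to all vertices $z$ of the other blocks.

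For a block $Q$ of type $\mathsf K$ or $\mathsf L$, define $f_Q$ to be $0$ outside $Q$, with $f_Q(q)=-H$ and with $f_Q(z_j)=H$ or $f_Q(z^i_j)=h_i$, respectively. Then $f_Q\in B$ by \eqref{eq:norm}. Every vertex $x\neq q$ of $M$ is joined to $q$ by an edge of length $H+f_Q(x)$, so
\begin{equation}\label{eq:star}
|g(x)-g(q)|\leq H+f_Q(x)\qquad\text{for all $g\in B$ and $x\in M$.}
\end{equation}

We begin with the upper estimates.

\begin{lemma}\label{lem:upper}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\theta_1^*(M)\leq2/D$.
\item If $M$ is $M_1$ or $M_1'$, then $\theta_2^*(M)=0$.
\item If $M$ is $M_2$ or $M_2'$, then $\theta_3^*(M)=0$.
\item If $M$ is $M_3$ or $M_3'$, then $\theta_4^*(M)=0$.
\item If $M=M_k'$ for some $k$, then $\theta_3(M)=0$ and $\theta_1(M)\leq2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$. For a block $Q$ of type $\mathsf A$, $\mathsf U$, or $\mathsf V$, the set
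\[
S_Q=\big\{g\in B\colon g(p)-g(q)>2H-\delta\big\}
\]
contains $H(\one_p-\one_q)$, so it is a $w^*$-slice. Every $g\in S_Q$ satisfies $H-\delta<g(p)\leq H$ and $-H\leq g(q)<-H+\delta$. By \eqref{eq:pin}, $|g|<\delta$ on the other blocks.

(a) For $g\in S_{\mathsf A}$, the links show that $g(u_m),g(v_m)\in(-\delta,1+\delta)$ for all $m$. So two members of $S_{\mathsf A}$ differ by at most $1+2\delta$ at each vertex. By \eqref{eq:norm}, $\diam S_{\mathsf A}\leq2(1+2\delta)/D$.

(b) Consider the block $\mathsf S_l$. For $i=1,\dotsc,l$ and $m\equiv i\pmod l$, put
\[
f(x_i)=-H+\frac il,\qquad f(y_i)=H-1+\frac{i-1}l,\qquad f(u_m)=f(v_m)=\frac il,
\]
and let $f=0$ on the other blocks. We have $f(y_{i+1})-f(x_i)=2H-1$ for $i<l$, and $f(y_1)-f(x_l)=2H-2$. For $m\equiv i$, we have $f(u_m)-f(x_i)=H$ and $f(y_i)-f(u_m)=H-1-1/l$. The remaining edges clearly cause no difficulty, so $f\in B$.

Let $W$ be the set of all $g\in B$ with $|g-f|<1/l$ on the block $\mathsf S_l$. This set is nonempty and relatively $w^*$-open. If $g\in W$ and $z$ lies in another block, then
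\[
-\frac2l<g(y_l)-H\leq g(z)\leq g(x_1)+H<\frac2l.
\]
If $z\in\{u_m,v_m\}$ and $m\equiv i$, then
\[
\frac{i-2}l<g(y_i)-(H-1)\leq g(z)\leq g(x_i)+H<\frac{i+1}l.
\]
Hence $\|g-f\|_\infty\leq2/l$, and $\diam W\leq8/l$. Here $l$ is arbitrarily large.

(c) Consider the block $\mathsf C_l$. For $j=1,\dotsc,l$, define $f_j\in B$ by $f_j(z_{j+i})=(-1)^iH$ for $i=1,\dotsc,l$, and $f_j=0$ outside the block. Then $f_j(z_i)=-f_j(z_{i+1})$ unless $i\equiv j$. The $w^*$-slice
\[
S_j=\Big\{g\in B\colon\sum_{i=1}^l\sgn\big(f_j(z_i)\big)g(z_i)>lH-\delta\Big\}
\]
contains $f_j$. Every $g\in S_j$ satisfies $|g-f_j|<\delta$ on the block. By \eqref{eq:pin}, the same inequality holds at all other vertices, except possibly at $u_m$ and $v_m$ with $m\equiv j$. Each vertex is an exception for at most one $j$. Therefore, two members of $\frac1l\sum_{j=1}^lS_j$ differ by at most $2\delta+4H/l$ at each vertex. Let $\delta\to0$ and $l\to\infty$.

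(d) By \eqref{eq:pin}, two members of $S_{\mathsf U}$ differ by less than $2\delta$ at every vertex other than the $v_m$. Two members of $S_{\mathsf V}$ differ by less than $2\delta$ at every vertex other than the $u_m$. So if $f_1\pm h\in S_{\mathsf U}$ and $f_2\pm h\in S_{\mathsf V}$, then $\|h\|_\infty\leq\delta$. Thus $\sym(S_{\mathsf U},S_{\mathsf V})\leq4\delta$.

(e) For a block $Q$ of type $\mathsf K$, the slice
\[
\big\{g\in B\colon\lim_{j,\U}g(z_j)-g(q)>2H-\delta\big\}
\]
contains $f_Q$. Each of its members $g$ satisfies $g(q)<-H+\delta$, and $g(z_j)>H-\delta$ for infinitely many $j$. By \eqref{eq:pin}, $|g|<\delta$ on $M\setminus Q$. Take the average of these slices for $l$ different blocks of type $\mathsf K$. Two of its members differ by at most $2\delta+2H/l$ at each vertex. Hence $\theta_3(M)=0$.

Now let $Q$ be the block of type $\mathsf L$. The slice
\[
S=\Big\{g\in B\colon\sum_{i=0}^n\Big(\lim_{j,\U}g(z^i_j)-g(q)\Big)>\sum_{i=0}^n(H+h_i)-\delta\Big\}
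\]
contains $f_Q$. Let $g\in S$. By \eqref{eq:star}, the $i$-th term on the left is at most $H+h_i$, so it exceeds $H+h_i-\delta$. For $i=n$, this gives $g(q)<-H+\delta$. Hence $g\leq f_Q+\delta$ on $M$ by \eqref{eq:star}. Since $g(q)\geq-H$, we also get
\[
\lim_{j,\U}g(z^i_j)>h_i-\delta\qquad(i=0,\dotsc,n).
\]
For each vertex $x\notin\{p,q\}$, there is an $i$ such that $x$ is joined to $z^i_j$, for all large $j$, by an edge of length at most $h_i-f_Q(x)+1/n$. Indeed, take $i=0$ for the vertices $u_m$ and $v_m$, take $i=n$ for the vertices of the other blocks, and take the next layer for the vertices of $Q$. It follows that $g(x)\geq f_Q(x)-\delta-1/n$. This inequality also holds at $p$ and $q$. Thus $\diam S\leq2(2\delta+1/n)$.
\end{proof}

For the lower estimates, we change functions at the pairs $u_m,v_m$. The condition that makes this possible is a form of the long trapezoid inequality of Proch\'azka and Rueda Zoca \cite{PRZ}; compare its versions for functions in \cite{HKO1,HKO2}.

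\begin{definition}
Let $g\in B$ and $m\in\N$. A block $Q$ is \emph{$m$-loose} for $g$ if
\begin{equation}\label{eq:loose}
|g(x)-g(y)|\leq\ell(x,u_m)+\ell(y,v_m)-1
\end{equation}
whenever $x\in Q$ is linked to $u_m$ and $y\in Q$ is linked to $v_m$. The block is \emph{active} for $g$ if it fails to be $m$-loose for some $m$.
\end{definition}

\noindent
Both conditions depend only on $g|_Q$. The block $\{0\}$ and the blocks of types $\mathsf U$ and $\mathsf V$ are never active, because the condition is vacuous for them. The block of type $\mathsf A$ is never active, because $|g(p)-g(q)|\leq2H$.

\begin{lemma}\label{lem:loose}
Let $g\in B$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most one block is active for $g$.
\item If every block is $m$-loose for $g$, then there are $g^+,g^-\in B$ that agree with $g$ outside $\{u_m,v_m\}$ and satisfy $g^\pm(u_m)-g^\pm(v_m)=\pm1$. If $M$ has no blocks of types $\mathsf U$ and $\mathsf V$, then we can arrange that $g^+-g^-=\one_{u_m}-\one_{v_m}$.
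\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:loose} is always at least $3H/2-1$.

(a) An active block contains vertices $x$ and $y$ with $g(x)-g(y)>3H/2-1$. On all other blocks, $g$ takes values in $[g(x)-H,g(y)+H]$. This interval has length less than $H/2+1\leq3H/2-1$, so no other block is active.

(b) Inequality \eqref{eq:loose} also holds for linked vertices $x$ and $y$ in different blocks, since then $|g(x)-g(y)|\leq H\leq3H/2-1$. Let
\[
I=\bigcap_x\big[g(x)-\ell(x,u_m),\,g(x)+\ell(x,u_m)\big],
\]
where $x$ runs over all vertices linked to $u_m$. Define $J$ in the same way for $v_m$. These compact intervals contain $g(u_m)$ and $g(v_m)$, respectively. By \eqref{eq:loose}, $\max I-\min J\geq1$ and $\max J-\min I\geq1$. Hence the interval $I-J$ contains $1$ and $-1$. So we can choose $g^\pm(u_m)\in I$ and $g^\pm(v_m)\in J$ with the required differences. Since $D\geq1$, we have $g^\pm\in B$ by \eqref{eq:norm}.

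If there are no blocks of types $\mathsf U$ and $\mathsf V$, then $I=J$, and this interval contains some $a$ and $a+1$. We then use the values $(a+1,a)$ for $g^+$ and $(a,a+1)$ for $g^-$.
\end{proof}

It remains to deal with an active block. We first treat the finite ones. Integer parts of Lipschitz functions were also used in \cite[Lemma~5.1]{HKO2}. Here we average them, which allows us to work with arbitrary slices without describing the dual space.

\begin{lemma}\label{lem:finiteblocks}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $g\in B$, each block of type $\mathsf C_l$ is $m$-loose for infinitely many $m$.
\item Every slice of $B$ contains a function for which each block of type $\mathsf S_l$ is $m$-loose for infinitely many $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $l$ is odd, there is an $i$ such that $g(z_i)$ and $g(z_{i+1})$ both lie in $[0,H]$ or both lie in $[-H,0]$. The block is then $m$-loose for all $m\equiv i\pmod l$.

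(b) For $m\equiv i\pmod l$, the block $\mathsf S_l$ is $m$-loose for $g$ if and only if
\begin{equation}\label{eq:step}
|g(x_i)-g(y_i)|\leq2H-2.
\end{equation}

We first show that an integer-valued $g\in B$ satisfies \eqref{eq:step} for some $i$ in every block $\mathsf S_l$. Otherwise, $|g(x_i)-g(y_i)|\geq2H-1$ for all $i$ in one such block. Then $|g(x_i)|\geq H-1$ for all $i$. Since $|g(x_i)-g(x_{i+1})|\leq H<2H-2$, all $g(x_i)$ have the same sign. Replacing $g$ by $-g$ if necessary, we assume that they are negative. Then $g(y_i)-g(x_i)\geq2H-1$ for all $i$, and
\begin{align*}
l(2H-1)&\leq\sum_{i=1}^l\big(g(y_i)-g(x_i)\big)\\
&=\sum_{i=1}^{l-1}\big(g(y_{i+1})-g(x_i)\big)+g(y_1)-g(x_l)\leq l(2H-1)-1,
\end{align*}
which is absurd.

Now let $S$ be a slice and let $g\in S$. If $g$ itself is not as required, then \eqref{eq:step} fails for all $i$ in some block $\mathsf S_l$. It suffices to show that $S$ then contains an integer-valued function. We claim that
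\begin{equation}\label{eq:floor}
|g(x)-g(y)|\leq\lfloor\ell(x,y)\rfloor\qquad\text{for every edge $xy$.}
\end{equation}
The only lengths that need not be integers are $D$ and $T+1/n$. For $m\equiv i\pmod l$, both $g(u_m)$ and $g(v_m)$ lie within $H$ of $g(x_i)$ and within $H-1$ of $g(y_i)$. As \eqref{eq:step} fails, they differ by less than $1\leq\lfloor D\rfloor$. Similarly, all values of $g$ on a block of type $\mathsf L$ lie within $H$ of both $g(x_1)$ and $g(y_1)$, so they differ by less than $2\leq T$. This proves \eqref{eq:floor}.

For $N\in\N$ and $j=0,\dotsc,N-1$, put $g_j=\lfloor g+j/N\rfloor$. Then $g_j(0)=0$, and $g_j\in B$ by \eqref{eq:floor}. By Hermite's identity,
\[
\frac1N\sum_{j=0}^{N-1}g_j=\frac{\lfloor Ng\rfloor}N.
\]
The right-hand side tends to $g$ uniformly, and hence in norm, so it lies in $S$ for large $N$. Since $B\setminus S$ is convex, some $g_j$ lies in $S$.
\end{proof}

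An infinite block can be made $m$-loose by a change that is small in the weak-star topology. By the \emph{$m$-tail} of a block of type $\mathsf K$ or $\mathsf L$, we mean the set of its vertices $z_j$, or $z^i_j$ with $i<n$, for which $j>m$.

\begin{lemma}\label{lem:tail}
Let $Q$ be a block of type $\mathsf K$ or $\mathsf L$, let $g\in B$, and let $m\in\N$. Then there is $g'\in B$ that agrees with $g$ outside the $m$-tail of $Q$ and for which $Q$ is $m$-loose.
\end{lemma}

\begin{proof}
Let $e=0$ outside the $m$-tail. On the $m$-tail, let $e(z_j)=1$ for type $\mathsf K$ and $e(z^i_j)=(n-i)/n$ for type $\mathsf L$. We check that the nonnegative function $\rho=H+f_Q-e$ is $1$-Lipschitz. On the $m$-tail, we have $0\leq f_Q-e\leq f_Q$. This takes care of the edges from the $m$-tail to $q$ and to $M\setminus Q$. Along an edge $z_jz_{j'}$, the function $\rho$ changes by at most $1$. Finally, for an edge $z^i_jz^{i+1}_{j'}$ with $j<j'$, the difference $\rho(z^{i+1}_{j'})-\rho(z^i_j)$ equals $T+1/n$ if $j>m$, and lies in $[T-1,T]$ if $j\leq m$.

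It follows that
\[
g'=g(q)+\max\big\{-\rho,\min\{g-g(q),\rho\}\big\}
\]
is $1$-Lipschitz. By \eqref{eq:star}, $g'=g$ wherever $e=0$. In particular, $g'\in B$.

The vertices of $Q$ linked to $u_m$ and $v_m$ are $q$, with length $H$, and the vertices $z=z_j$ or $z=z^0_j$ with $j>m$, with length $f_Q(z)$. For such a $z$, we have
\[
|g'(z)-g'(q)|\leq\rho(z)=H+f_Q(z)-1,
\]
which is \eqref{eq:loose}. Two such vertices $z$ and $z'$ are at distance at most $H$. For type $\mathsf K$, they are adjacent. For type $\mathsf L$, they have a common neighbour $z^1_j$, and $2(T+1/n)\leq H$. Since $H\leq3H/2-1$, inequality \eqref{eq:loose} holds for $z$ and $z'$ as well.
\end{proof}

We can now put the estimates together.

\begin{proposition}\label{prop:blocks}
Let $j,k\in\{1,\dotsc,4\}$. Then
\[
\theta_j(M_k)=\theta_j^*(M_k)=\theta_j^*(M_k')=
\begin{cases}
2/D,&\text{if $j\leq k$};\\
0,&\text{if $j>k$}.
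\end{cases}
\]
Moreover, $\theta_1(M_k')\leq2/n$ and $\theta_3(M_k')=\theta_4(M_k')=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:order} and Lemma~\ref{lem:upper}, it suffices to show that $\theta_k(M_k)\geq2/D$ and $\theta_k^*(M_k')\geq2/D$. We prove both inequalities at once. If $M=M_k$, let $\tau$ be the weak topology. If $M=M_k'$, let $\tau$ be the weak-star topology, and let ``slice'' mean ``$w^*$-slice''.

Call $g\in B$ \emph{good} if each finite block is $m$-loose for $g$ for infinitely many $m$. By Lemma~\ref{lem:finiteblocks}, every slice contains a good function when $k=1$, and all functions in $B$ are good when $k\geq2$.

Let $g$ be good. By Lemma~\ref{lem:loose}(a), at most one block is active for $g$. If there is an active block and it is infinite, let $g_m$ be the function given by Lemma~\ref{lem:tail} for this block. Otherwise, let $g_m=g$. In either case, there are infinitely many $m$ such that all blocks are $m$-loose for $g_m$. When $k\geq3$, this holds for every $m$, because no finite block is then active. For these $m$, Lemma~\ref{lem:loose}(b), applied to $g_m$, gives $g_m^\pm\in B$ with
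\begin{equation}\label{eq:jump}
(g_m^+-g_m^-)(u_m)-(g_m^+-g_m^-)(v_m)=2.
\end{equation}
As $m\to\infty$, the functions $g_m^\pm$ converge to $g$ pointwise. If $M=M_k$, then $g_m^\pm-g$ is supported on $\{u_m,v_m\}$, so the convergence is weak. Thus $g_m^\pm\to g$ in $\tau$ in both cases.

Let $W$ be a slice if $k=1$, and a nonempty relatively $\tau$-open subset of $B$ if $k=2$. Choose a good $g\in W$. For a suitable large $m$, both $g_m^+$ and $g_m^-$ lie in $W$. By \eqref{eq:norm} and \eqref{eq:jump}, $\diam W\geq2/D$.

Now let $k\geq3$ and let $S_1,\dotsc,S_N$ be slices. Choose $g_i\in S_i$, and take $m$ so large that $g_{i,m}^\pm\in S_i$ for all $i$. By \eqref{eq:jump}, any convex coefficients $\lambda_i$ satisfy
\[
\Big\|\sum_{i=1}^N\lambda_ig_{i,m}^+-\sum_{i=1}^N\lambda_ig_{i,m}^-\Big\|\geq\frac2D.
\]
This settles the case $k=3$. If $k=4$, then, by Lemma~\ref{lem:loose}(b), we may assume that $g_{i,m}^+-g_{i,m}^-=2h$ for all $i$, where $h=(\one_{u_m}-\one_{v_m})/2$. With $f_i=(g_{i,m}^++g_{i,m}^-)/2$, we have $f_i\pm h\in S_i$. Hence $\sym(S_1,\dotsc,S_N)\geq2\|h\|\geq2/D$.
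\end{proof}

\section{Extreme separations in spaces of Lipschitz functions}

We start with the announced strengthening of \cite[Example~5.2]{HKO2}.

\begin{theorem}\label{thm:LD2P}
There is a countable metric space $M$, with all distances in $\{0,1,\dotsc,16\}$, such that every slice of $B_{\Lip_0(M)}$ has diameter $2$, while $B_{\Lip_0(M)}$ has nonempty relatively $w^*$-open subsets of arbitrarily small diameter.
\end{theorem}

\begin{proof}
Take $M=M_1$ with $D=n=1$. Then $H=8$, all edge lengths are integers, and $\diam M\leq16$. By Proposition~\ref{prop:blocks}, $\theta_1(M)=2$ and $\theta_2^*(M)=0$.
\end{proof}

In particular, $\ell_\infty$ has an equivalent dual norm with these properties. The next theorem gives the full picture.

\begin{theorem}\label{thm:main}
Let $a_1,\dotsc,a_4,b_1,\dotsc,b_4\in[0,2]$. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
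\item There is a pointed metric space $M$ such that $\theta_k(M)=a_k$ and $\theta_k^*(M)=b_k$ for $k=1,\dotsc,4$.
\item There is such a space $M$ which is countable, bounded, and uniformly discrete.
\item We have $a_1\geq a_2\geq a_3\geq a_4$, $b_1\geq b_2\geq b_3\geq b_4$, and $a_k\leq b_k$ for all $k$. In addition, $a_1=0$ implies $b_1=0$, and $a_2=0$ implies $b_2=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). The inequalities are \eqref{eq:order}. If $a_1=0$ or $a_2=0$, then $\Lip_0(M)$ fails the D$2$P. So $M$ is bounded and uniformly discrete by \cite[Theorem~2.2]{LRZ}, and Proposition~\ref{prop:rigid} applies.

(iii)$\Rightarrow$(ii). If $a_1=0$, then all eight numbers are zero, and a two-point space will do. Assume that $a_1>0$. Choose $n\in\N$ such that $2/n\leq a_1$, and also $2/n\leq a_2$ if $a_2>0$. Let $M$ be obtained by gluing the following spaces at their base points:
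\begin{itemize}
\item the space $M_k$ with parameters $D=2/a_k$ and $n$, for each $k$ with $a_k>0$;
\item the space $M_k'$ with parameters $D=2/b_k$ and $n$, for each $k$ with $b_k>0$.
\end{itemize}
There are at most eight of them, so $M$ is countable, bounded, and uniformly discrete. By Lemma~\ref{lem:sum} and Proposition~\ref{prop:blocks},
\[
\theta_j^*(M)=\max_{k\geq j}\max\{a_k,b_k\}=b_j\qquad(j=1,\dotsc,4).
\]
The contribution of the spaces $M_k$ to $\theta_j(M)$ is $\max_{k\geq j}a_k=a_j$. It remains to check that $\theta_j(M_k')\leq a_j$ for each space $M_k'$ that we used. For $j=3,4$, the left-hand side is zero. If $j\leq2$ and $a_j>0$, then $\theta_j(M_k')\leq\theta_1(M_k')\leq2/n\leq a_j$. If $j=2$ and $a_2=0$, then $b_2=0$, and so $\theta_2(M_k')\leq\theta_2^*(M)=0$.
\end{proof}

We record the extreme forms of the other separations from \cite{Ostrak,HOP,HKO1}.

\begin{corollary}
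Let $\varepsilon>0$. Each of the following holds for some countable metric space $M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lip_0(M)$ has the D$2$P, and its unit ball has convex combinations of $w^*$-slices of arbitrarily small diameter.
\item $\Lip_0(M)$ has the SD$2$P, and $\theta_4^*(M)=0$.
\item $\Lip_0(M)$ has the $w^*$-SSD$2$P, and its unit ball has a slice of diameter less than $\varepsilon$, as well as convex combinations of slices of arbitrarily small diameter.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $(a_k)=(b_k)=(2,2,0,0)$ for (a), and with $(a_k)=(b_k)=(2,2,2,0)$ for (b). For (c), take $(a_k)=(a,a,0,0)$ and $(b_k)=(2,2,2,2)$, where $0<a<\min\{\varepsilon,2\}$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}, no single $M$ satisfies (c) for all $\varepsilon>0$. On the other hand, (c) shows that the constant in Proposition~\ref{prop:rigid} cannot be made independent of $R/r$, and that the proposition has no analogue for $k=3,4$.
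\end{remark}

\begin{thebibliography}{99}

\bibitem{ALN}
T.~A. Abrahamsen, V.~Lima, and O.~Nygaard, \emph{Remarks on diameter 2 properties}, J. Convex Anal. \textbf{20} (2013), 439--452.

\bibitem{ANP}
T.~A. Abrahamsen, O.~Nygaard, and M.~P\~oldvere, \emph{New applications of extremely regular function spaces}, Pacific J. Math. \textbf{301} (2019), 385--394.

\bibitem{BLR1}
J.~Becerra Guerrero, G.~L\'opez-P\'erez, and A.~Rueda Zoca, \emph{Big slices versus big relatively weakly open subsets in Banach spaces}, J. Math. Anal. Appl. \textbf{428} (2015), 855--865.

\bibitem{BLR2}
J.~Becerra Guerrero, G.~L\'opez-P\'erez, and A.~Rueda Zoca, \emph{Extreme differences between weakly open subsets and convex combinations of slices in Banach spaces}, Adv. Math. \textbf{269} (2015), 56--70.

\bibitem{FHHMZ}
M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos, and V.~Zizler, \emph{Banach space theory}, CMS Books in Mathematics, Springer, New York, 2011.

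\bibitem{GGMS}
N.~Ghoussoub, G.~Godefroy, B.~Maurey, and W.~Schachermayer, \emph{Some topological and geometrical structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{70} (1987), no.~378.

\bibitem{HKO1}
R.~Haller, J.~K. Kaasik, and A.~Ostrak, \emph{Separating diameter two properties from their weak-star counterparts in spaces of Lipschitz functions}, arXiv:2404.11430.

\bibitem{HKO2}
R.~Haller, J.~K. Kaasik, and A.~Ostrak, \emph{The local diameter two property and the diameter two property in spaces of Lipschitz functions}, arXiv:2501.10082.

\bibitem{HOP}
R.~Haller, A.~Ostrak, and M.~P\~oldvere, \emph{Diameter two properties for spaces of Lipschitz functions}, arXiv:2205.13287.

\bibitem{LRZ}
J.~Langemets and A.~Rueda Zoca, \emph{Octahedral norms in duals and biduals of Lipschitz-free spaces}, J. Funct. Anal. \textbf{279} (2020), 108557.

\bibitem{OSZ}
E.~Oja, N.~Saealle, and I.~Zolk, \emph{Quantitative versions of almost squareness and diameter 2 properties}, Acta Comment. Univ. Tartu. Math. \textbf{24} (2020), 131--145.

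\bibitem{Ostrak}
A.~Ostrak, \emph{Characterisation of the weak-star symmetric strong diameter 2 property in Lipschitz spaces}, J. Math. Anal. Appl. \textbf{483} (2020), 123630.

\bibitem{PRZ}
A.~Proch\'azka and A.~Rueda Zoca, \emph{A characterisation of octahedrality in Lipschitz-free spaces}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 569--588.

\bibitem{RZ}
A.~Rueda Zoca, \emph{Differences between the uniform diameter two properties}, arXiv:2607.13788.

\bibitem{Weaver}
N.~Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, Hackensack, NJ, 2018.

\end{thebibliography}

\end{document}
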